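\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Rn}{{\mathbb R}^N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pmk}{\mathcal{P}^-_{k}}
\newcommand{\Ppk}{\mathcal{P}^+_{k}}
\newcommand{\Ppmk}{\mathcal{P}^{\pm}_{k}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}

\title[Symmetry theorems]{The Gidas--Ni--Nirenberg theorem for truncated Laplacians
and other very degenerate elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Degenerate elliptic equations, truncated Laplacians, viscosity solutions,
moving planes}
\subjclass[2020]{35J60, 35J70, 35B06, 35D40}

\begin{abstract}
We prove the Gidas--Ni--Nirenberg symmetry theorem for positive viscosity solutions of
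$F(D^2u)+f(u)=0$, where $F$ is a truncated Laplacian $\Ppmk$ or a more general weighted
sum of the eigenvalues of the Hessian. The strong comparison principle and the maximum
principle in narrow domains are not available for these operators. The nonlinearity need
not be monotone and may change sign. As a consequence we find all positive solutions of
the Lane--Emden Dirichlet problem for $\Ppk$ in a ball. We also give a symmetry criterion
for entire solutions, and we show that in a half space the classical monotonicity and
Liouville theorems are false for $\Ppk$.
\end{abstract}

\maketitle

\section{Introduction}
We study the symmetry of positive viscosity solutions of
\begin{equation}\label{eq}
F(D^2u)+f(u)=0,
\end{equation}
in a bounded domain, in $\Rn$ or in a half space, with $N\geq2$. Denoting by
$\lambda_1(X)\leq\dots\leq\lambda_N(X)$ the eigenvalues of a symmetric matrix $X$, we take
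\begin{equation}\label{F}
F(X)=\sum_{i=1}^Na_i\lambda_i(X),\qquad a_i\geq0,\quad a_1+a_N>0.
\end{equation}
The main examples are the truncated Laplacians
$$
\Pmk=\lambda_1+\dots+\lambda_k,\qquad \Ppk=\lambda_{N-k+1}+\dots+\lambda_N,\qquad 1\le k<N.
$$
Throughout, a solution is a continuous viscosity solution.

For the Laplacian, Gidas, Ni and Nirenberg \cite{GNN} proved by moving planes that positive
solutions of the Dirichlet problem in a ball are radial. Berestycki and Nirenberg \cite{BN}
based the method on the maximum principle in thin domains, and Da Lio and Sirakov \cite{DS}
extended it to viscosity solutions of uniformly elliptic equations. Birindelli, Galise and
Leoni \cite{BGL} raised the question of radial symmetry for $\Ppmk$, in connection with
entire solutions, and pointed out that the usual moving plane argument does not seem to
work for these operators.

Here we develop a moving plane method that does work. We assume that
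\begin{equation}\label{H}\tag{H}
\begin{gathered}
\text{$f$ is locally Lipschitz in $[0,+\infty)$, and almost every $t>0$ with $f(t)>0$}\\
\text{has a neighbourhood in which $f$ is $C^2$ and $f'\neq0$.}
\end{gathered}
\end{equation}
This holds for every locally Lipschitz $f$ which is real analytic and nonconstant in
$(0,+\infty)$. Examples are $u^p+\lambda u$ with $p>1$ and $\lambda\in\R$, $e^u$, and the
logistic and bistable nonlinearities. Our main result is the following.

\begin{theorem}\label{main}
Let $\Omega$ be a bounded convex $C^2$ domain with positive principal curvatures,
symmetric with respect to $\{x_1=0\}$. Assume \eqref{F}, \eqref{H} and $f(0)\geq0$. If
$u\in C(\overline\Omega)$ is a positive solution of \eqref{eq} in $\Omega$ with $u=0$ on
$\partial\Omega$, then $u$ is even in $x_1$ and strictly decreasing in $x_1$ for $x_1>0$.

In particular, if $\Omega$ is a ball, then $u$ is radial and strictly decreasing.
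\end{theorem}

For pure powers this gives a nonexistence theorem of Pohozaev type, although the equation
has no variational structure.

\begin{theorem}\label{LE}
Let $1\leq k<N$ and $p>1$. The problem
\begin{equation}\label{LEball}
\Ppk(D^2u)+u^p=0,\quad u>0\quad\text{in }B_1,\qquad u=0\quad\text{on }\partial B_1
\end{equation}
has a solution if and only if $(k-2)p<k+2$. The solution is unique.
\end{theorem}

In the whole space, symmetry is decided by the \emph{normal lines} $x+\R\,Du(x)$ at
infinity.

\begin{theorem}\label{entire}\leavevmode
\begin{enumerate}
\item Assume \eqref{F} and \eqref{H}. Let $u$ be a positive solution of \eqref{eq} in
$\Rn$ which tends to $0$ at infinity and is $C^1$, with $Du\neq0$, outside a compact set.
If the distance from the origin to the normal line through $x$ tends to $0$ as
$|x|\to\infty$, then $u$ is radial and strictly decreasing.
\item Let $k\leq N-2$, $p>1$ and $\theta>0$. The equation $\Pmk(D^2u)+u^p=0$ has a smooth
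positive solution in $\Rn$, tending to $0$ at infinity, which is not radial about any
point although all its normal lines meet $B_\theta$.
\end{enumerate}
\end{theorem}

In the half space $\R^N_+=\{x_N>0\}$, the Lane--Emden Dirichlet problem for the Laplacian
has no bounded positive solution for any $p>1$, see \cite{CLZ}. The proof starts from the
monotonicity in $x_N$ given by moving planes. Both the monotonicity and the nonexistence
are lost for $\Ppk$.

\begin{theorem}\label{half}
Let $2<k<N$ and $p\geq\frac{k+2}{k-2}$. There exists a bounded positive solution of
$$
\Ppk(D^2u)+u^p=0\quad\text{in }\R^N_+,\qquad u=0\quad\text{on }\partial\R^N_+,
$$
which tends to $0$ as $|x|\to\infty$.
\end{theorem}

The operators $\Ppmk$ are basic examples in the works of Harvey and Lawson \cite{HL} and
of Caffarelli, Li and Nirenberg \cite{CLN}. The class \eqref{F} was studied by Ferrari and
Vitolo \cite{FV}, and Caneti and Ferrari \cite{CF} recently proved that its solutions are
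locally Lipschitz. We use the condition $a_1+a_N>0$ only through their estimate. Dirichlet
problems for $\Ppmk$ with power nonlinearities were considered by Galise \cite{G}. The
obstacles to symmetry are well documented. The difference of two solutions satisfies only
an inequality for $\Pmk$, for which the strong minimum principle and the Hopf lemma fail
\cite{BGI}. Moreover, ordered solutions can touch without coinciding, and the maximum
principle can fail in arbitrarily narrow domains \cite{BG}. To our knowledge, for $k<N$ the
conclusion of Theorem \ref{main} was known only when it follows from uniqueness.

Let us describe the proof. If a solution lies below its reflection in a cap, then the
inequality is strict away from the hyperplane. This is a convex hull property of contact
sets, in the spirit of \cite{BGI2}. The difficulty is to move the hyperplane any further,
since the inequality could be lost in an arbitrarily thin slab. We therefore move all
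hyperplanes at once, by doubling the variables as in Ishii and Lions \cite{IL}. Optimizing
over the direction gives extra information at the extremal pair of points: the gradient of
$u$ is close to that of a paraboloid $-\frac q2|x-x_0|^2$, where $x_0$ is the point of the
hyperplane nearest to the origin. The usual comparison of the two Hessians by reflection,
which is the mirror coupling of Lindvall and Rogers \cite{LR}, is not enough. We combine
it with dilations, chosen according to whether or not this paraboloid satisfies the
equation at the contact point. If it does, we exploit \eqref{H}. If it does not, we compare
the Hessians one eigenvalue at a time.

Two questions are left open. We do not know whether Theorem \ref{main} holds for every
Lipschitz $f$, for instance when $f$ equals a positive constant on some interval. Also,
Theorem \ref{entire} answers the question of \cite{BGL} only in part: we do not know whether
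its hypothesis on the normal lines holds, after a translation, for all ground states of
equations such as $\Ppk(D^2u)-u+u^p=0$.

\section{Preliminaries}
We write $X[\xi]=X\xi\cdot\xi$. When dealing with the general equation \eqref{eq} we
divide it by $\sum a_i$, so that $\sum a_i=1$. Then $F$ is nondecreasing, invariant under
orthogonal conjugation, and
\begin{equation}\label{prop}
F(\alpha X+\beta I)=\alpha F(X)+\beta\qquad\text{for }\alpha\geq0,\ \beta\in\R.
\end{equation}
By the Courant--Fischer formula, $\lambda_j(X)\geq\alpha$ if and only if
$X[\xi]\geq\alpha|\xi|^2$ on some subspace of dimension $N-j+1$.

\begin{theorem}[{\cite[Theorem 1.1]{CF}}]\label{Lip}
Assume \eqref{F}. If $u$ is continuous and $-L\leq F(D^2u)\leq L$ in $B_\rho$ in the
viscosity sense, then the Lipschitz constant of $u$ in $B_{\rho/2}$ is at most
$C(\rho^{-1}\osc_{B_\rho}u+\rho L)$, where $C$ depends only on $F$.
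\end{theorem}

The next lemma is our substitute for the strong comparison principle.

\begin{lemma}\label{cap}
Let $|e|=1$, $\lambda\geq0$, $\rho>0$, and let $D\subset B_R\cap\{y\cdot e>\lambda\}$ be
open. Let $u\leq v$ be solutions of \eqref{eq} in $D$, continuous in $\overline D$, and
let $L>0$ be a Lipschitz constant of $f$ on their range. If $v-u\geq m>0$ on
$\partial D\cap\{y\cdot e\geq\lambda+\rho\}$, then
$$
v-u\geq c\,m\quad\text{in }\overline D\cap\{y\cdot e\geq\lambda+3\rho\},
\qquad c=c(\rho,R,L)>0.
$$
\end{lemma}

\begin{proof}
Set $\Lambda=LR^2/\rho$ and
$$
\psi(y)=y\cdot e-\lambda-2\rho+\rho\frac{|y|^2}{R^2},\qquad
\phi=me^{-\Lambda R}\big(e^{\Lambda\psi}-1\big).
$$
In $\overline D$ we have $\phi\leq m$, and $\phi\leq0$ where $y\cdot e\leq\lambda+\rho$.
Hence $\phi\leq v-u$ on $\partial D$. Moreover
$\lambda_1(D^2\phi)\geq2Lme^{\Lambda(\psi-R)}>L\phi$. At a negative interior minimum of
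$v-u-\phi$, the standard doubling of variables \cite[Section 3]{CIL} and \eqref{prop} would
give
$$
\lambda_1(D^2\phi)\leq f(u)-f(v)\leq L(v-u)<L\phi.
$$
So $v-u\geq\phi$ in $\overline D$. Finally, $\psi\geq\rho$ where
$y\cdot e\geq\lambda+3\rho$.
\end{proof}

We also need the theorem on sums for test functions that depend on the solution.

\begin{lemma}\label{sums}
Let $u$ be a solution of \eqref{eq} in an open set $\Omega$, let $x,y\in\Omega$ and
$t=u(y)$. Let $\Psi$ be $C^2$ near $(x,y,t)$ with $\Psi_t<1$, and suppose that
$$
(x',y')\mapsto u(y')-u(x')-\Psi(x',y',u(y'))
$$
has a local maximum at $(x,y)$. Then $P=D_y\Psi/(1-\Psi_t)$ is a limit of supergradients
of $u$ at points tending to $y$. Moreover, for every $\delta>0$ there are symmetric
matrices $X,Y$ such that
\begin{gather*}
F(X)\leq-f(u(x)),\qquad F(Y)\geq-(1-\Psi_t)f(t),\\
Y[\xi]-X[\eta]\leq D^2\Psi\big[(\eta,\xi,P\cdot\xi)\big]+\delta(|\xi|^2+|\eta|^2)
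\qquad\text{for all }\xi,\eta\in\Rn.
\end{gather*}
All derivatives of $\Psi$ are evaluated at $(x,y,t)$.
\end{lemma}

\begin{proof}
Let $\mathcal O=\{(y',t'):y'\in\Omega,\ t'\leq u(y')\}$, a locally compact set. Since
$\Psi_t<1$, the function $t'-u(x')-\Psi(x',y',t')$ has a local maximum at $(x,y,t)$
relative to $\Omega\times\mathcal O$. For any $\delta'>0$, \cite[Theorem 3.2]{CIL} gives
$(-D_x\Psi,X)\in\overline J^{2,-}u(x)$ and an element $((D_y\Psi,\Psi_t),Z)$ of the closed
superjet at $(y,t)$, relative to $\mathcal O$, of the function $(y',t')\mapsto t'$, such that
$$
{\rm diag}(-X,Z)\leq D^2\Psi+\delta'I.
$$
Thus there are points $(y_n,t_n)\to(y,t)$ of $\mathcal O$ and $C^2$ functions $\psi_n$ with
$t'\leq\psi_n(y',t')$ in $\mathcal O$ near $(y_n,t_n)$. At $(y_n,t_n)$ equality holds, and
$D\psi_n\to(D_y\Psi,\Psi_t)$, $D^2\psi_n\to Z$.

For large $n$ we have $\partial_t\psi_n<1$, which forces $t_n=u(y_n)$. The equation
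$\varphi_n(y')=\psi_n(y',\varphi_n(y'))$ then defines a $C^2$ function touching $u$ from
above at $y_n$. At that point
$$
(1-\partial_t\psi_n)D\varphi_n=D_y\psi_n,\qquad
(1-\partial_t\psi_n)D^2\varphi_n[\xi]=D^2\psi_n\big[(\xi,D\varphi_n\cdot\xi)\big].
$$
Let $n\to\infty$ in the subsolution inequality. The conclusion follows with
$Y[\xi]=Z[(\xi,P\cdot\xi)]$ and $\delta'=\delta/(1+|P|^2)$.
\end{proof}

\section{Solutions in bounded domains}
\subsection{A reflection inequality}
For $x\neq y$ let
$$
\mu(x,y)=\frac{|y|^2-|x|^2}{2|y-x|}=\frac{x+y}{2}\cdot\frac{y-x}{|y-x|}.
$$
This is the signed distance from the origin to the hyperplane that exchanges $x$ and $y$.
All our symmetry results follow from the next theorem.

\begin{theorem}\label{refl}
Let $\Omega\subset B_R$ be open, let $\tau_0\geq0$, and assume \eqref{F} and \eqref{H}.
Let $u\geq0$ be a solution of \eqref{eq} in $\Omega$, Lipschitz continuous in
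$\overline\Omega$. Suppose that
\begin{enumerate}
\item[(i)] if $y\in\overline\Omega$ and $\mu(x,y)>\tau_0$, then $x\in\Omega$;
\item[(ii)] for each $\tau>\tau_0$ there is $c>0$ such that $u(x)-u(y)\geq c|x-y|$ whenever
$y\in\partial\Omega$ and $\mu(x,y)\geq\tau$.
\end{enumerate}
Then $u(x)>u(y)$ whenever $y\in\overline\Omega$ and $\mu(x,y)>\tau_0$.
\end{theorem}

We first record two consequences of the weak form of this inequality.

\begin{lemma}\label{strict}
Under the assumptions of Theorem \ref{refl}, let $\tau>\tau_0$ be such that $u(x)\geq u(y)$
whenever $y\in\overline\Omega$ and $\mu(x,y)>\tau$. Then:
\begin{enumerate}
\item[(a)] $u(x)>u(y)$ whenever $y\in\overline\Omega$ and $\mu(x,y)\geq\tau$;
\item[(b)] for each $\rho>0$ there is $c>0$ such that $|P|\geq c$ for every supergradient
$P$ of $u$ at a point $y_0\in\Omega$ with $|y_0|\geq\tau+4\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
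By continuity, $u(x)\geq u(y)$ also when $\mu(x,y)=\tau$. For (a), let $|e|=1$ and
$\lambda\geq\tau$. Apply Lemma \ref{cap} in $\Omega\cap\{y\cdot e>\lambda\}$, for every
$\rho>0$, to $u$ and its reflection in $\{y\cdot e=\lambda\}$. The reflection is well
defined by (i), and the boundary inequality follows from (ii).

For (b), take $e=y_0/|y_0|$, $\lambda=\tau+\rho$ and $v(y)=u(y-de)$ with $0<d<\rho$.
By (ii) and Lemma \ref{cap}, $u(y_0-de)-u(y_0)\geq cd$ with $c$ independent of $d$ and
$y_0$. Hence $-P\cdot e\geq c$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{refl}}]
Let
$$
\mathcal N=\{(x,y)\in\overline\Omega\times\overline\Omega:\ u(x)<u(y)\},\qquad
\tau=\sup_{\mathcal N}\mu\leq R.
$$
By Lemma \ref{strict}(a) it is enough to prove that $\tau\leq\tau_0$. Suppose by
contradiction that $\tau>\tau_0$. Then Lemma \ref{strict} applies with this $\tau$.

For $x\neq y$ we use the notation
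$$
d=|y-x|,\quad e=\frac{y-x}{d},\quad \sigma=I-2e\otimes e,\quad z=y-\mu e,\quad r=|z|,\quad
s=\frac{|x|^2+|y|^2}{4},
$$
and $\xi^\perp=\xi-(\xi\cdot e)e$. Note that
\begin{equation}\label{geom}
x=\mu e+\sigma z,\qquad z\cdot e=\frac d2,\qquad |y|^2=r^2+\mu d+\mu^2,\qquad
s=\frac{r^2+\mu^2}{2}.
\end{equation}

\medskip\noindent\emph{Step 1: the auxiliary functions.}
Let $K\geq2$ be a Lipschitz constant of $u$, and let $J=[0,\max u]$. Let $L>0$ bound both
$|f|$ and the Lipschitz constant of $f$ on $J$, and let $\underline a$ be the least
positive $a_i$. Set
$$
M=6L+102,\qquad r_0=\frac1{5M},\qquad s_0=\frac{r_0^2+\tau^2}{2}.
$$
By Lemma \ref{strict}(b) there is $q_0>0$ such that
\begin{equation}\label{q0}
|P|\geq Rq_0\quad\text{for all supergradients $P$ of $u$ in }
\Omega\cap\{|y|^2\geq r_0^2+\tau^2\}.
\end{equation}
We now fix four functions $g,h,\omega,E$, in this order.

Choose $M_1$ with $\underline a\,r_0^2M_1>3+4L/q_0$, and let
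$g'(s)=M(1+e^{2M_1(s-s_0)})$. Then $g$ is convex, $g'\geq M$, and
\begin{equation}\label{g}
g'\leq2M\quad\text{for }s\leq s_0,\qquad
\underline a\,r_0^2\,g''>\Big(3+\frac{4L}{q_0}\Big)g'\quad\text{for }s\geq s_0.
\end{equation}

Let $\mathcal R$ be the open set of those $t>0$ near which $f$ is $C^2$ and $f'\neq0$, and
let $J_0=\{t\in J:f(t)\geq q_0\}$. By \eqref{H}, the compact set $J_0\setminus\mathcal R$
has measure zero. Hence there is a convex $h\in C^2(\R)$ with $|h'|\leq1/K$ such that
\begin{equation}\label{h}
J_0\setminus\mathcal R\subset\mathcal U:=\Big\{t:\ q_0^2\,h''(t)>4g'(R^2)^2\Big\}.
\end{equation}

Since $J_0\setminus\mathcal U$ is a compact subset of $\mathcal R\cap\{f>0\}$, there is
$\omega\in C^2(\R)$ equal to $\log f$ in a neighbourhood of $J_0\setminus\mathcal U$.

Finally, choose $\nu>0$ so small that
\begin{equation}\label{nu}
(e^{2\nu}-1)\big(1+2K|\omega'|+K^2|\omega'|^2+K^2|\omega''|\big)\leq1\quad\text{on }J,
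\end{equation}
and set
$$
E(\ell)=\int_{-\infty}^\ell\exp\Big(\rho-\nu\tanh\frac\rho\nu\Big)\,d\rho.
$$
Both $E(\ell)$ and $E'(\ell)$ lie between $e^{\ell-\nu}$ and $e^{\ell+\nu}$, and
$E''/E'=\tanh^2(\ell/\nu)$. The purpose of this modification of the exponential is that
$E'=1$ only at $\ell=0$, and there $E''=0$.

\medskip\noindent\emph{Step 2: the contact point.}
For $\eps>0$ and $\Theta\in\R$ define
\begin{gather*}
\gamma=g(s)+h(t),\qquad \ell=\frac{\Theta-\mu}{\eps}-\frac12\log d-\gamma,\\
Q=e^{\omega(t)}E(\ell-\omega(t)),\qquad \Psi(x,y,t)=\eps\,d\,Q.
\end{gather*}
For $(x,y)\in\mathcal N$, let $\Theta_\eps(x,y)$ be the value of $\Theta$ for which
$\Psi(x,y,u(y))=u(y)-u(x)$. It is continuous in $\mathcal N$, and
$$
\Theta_\eps(x,y)=\mu(x,y)+\eps\log\frac{u(y)-u(x)}{\eps\sqrt d}+O(\eps)
\quad\text{uniformly in }\mathcal N.
$$
Since $(u(y)-u(x))/\sqrt d\leq\sqrt{K(u(y)-u(x))}$, the function $\Theta_\eps$ tends to
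$-\infty$ as $u(y)-u(x)\to0$. So it attains its maximum in $\mathcal N$.

From now on $(x,y)$ is a maximum point, $\Theta=\max\Theta_\eps$, $t=u(y)$, and all
quantities are evaluated at $(x,y,t)$. As $\Psi$ is increasing in $\Theta$,
\begin{equation}\label{touch}
u(y')-u(x')\leq\Psi(x',y',u(y'))\quad\text{in }\mathcal N,\quad
\text{with equality at }(x,y).
\end{equation}

Let $\eps\to0$. Testing with fixed pairs gives $\liminf\Theta\geq\tau$, whereas
$\Theta\leq\mu+\eps\log(C/\eps)$ and $\mu\leq\tau$. Therefore $\mu\to\tau$. By (i) and (ii),
$x,y\in\Omega$ for small $\eps$. By Lemma \ref{strict}(a) and compactness, $d\to0$.

Put
$$
q=e^{\omega}E'(\ell-\omega),\qquad \kappa=\frac{E''}{E'}(\ell-\omega)\in[0,1),\qquad
\vartheta=\frac Qq-1,\qquad \delta=\eps dq,\qquad G=q-f(t).
$$
We have $|\vartheta|\leq e^{2\nu}-1$ and $\frac12\leq Q/q\leq2$. Hence
$\delta/2\leq u(y)-u(x)\leq2\delta$, and in particular $\delta\to0$. Since $D_y\mu=z/d$,
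$$
\Psi_t=\delta(\vartheta\omega'-h'),\qquad
D_y\Psi=-qz+\eps\Big(Q-\frac q2\Big)e-\frac\delta2g'y.
$$
Thus $|\Psi_t|\leq\delta$, and by \eqref{touch} Lemma \ref{sums} applies. The vector $P$
of that lemma satisfies
\begin{equation}\label{P}
|P|\leq K,\qquad P=-q\,(z+o(1)).
\end{equation}

Below we pass to subsequences without comment. The constants $C,c>0$ and the terms
$o(\cdot)$, $O(\cdot)$ are uniform in $\eps$ and in the vectors involved. We may assume
that $r\to r_*$ and $t\to t_*$. If $r_*>r_0$, then \eqref{geom}, \eqref{q0} and \eqref{P}
allow us to assume also that
\begin{equation}\label{qstar}
q\to q_*\in[q_0,+\infty),\qquad G\to G_*=q_*-f(t_*).
\end{equation}

\medskip\noindent\emph{Step 3: the matrix inequality.}
Take $X,Y$ from Lemma \ref{sums}, with the number $\delta$ just defined, and set
$$
A=\sigma X\sigma+qI,\qquad B=Y+qI.
$$
By \eqref{prop},
\begin{equation}\label{AB}
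F(A)\leq G+2L\delta,\qquad F(B)\geq G-L\delta.
\end{equation}
Let $|\zeta|=1$ and $|\xi|\leq2$. Denote by dots the derivatives along the straight line
through $(x,y,t)$ with direction $(\sigma\zeta,\xi,P\cdot\xi)$. Differentiating
$2\mu d=|y|^2-|x|^2$ and using \eqref{geom}, we find
\begin{equation}\label{bms}
\begin{gathered}
b:=\frac{\dot d}{d}=\frac{e\cdot(\xi+\zeta)}{d},\qquad
m:=\frac{\dot\mu}{\eps}=\frac{z\cdot(\xi-\zeta)}{\eps d},\qquad
\dot s=\frac{z\cdot(\xi+\zeta)+\mu\,e\cdot(\xi-\zeta)}{2},\\
\ddot d=\frac{|(\xi-\zeta)^\perp|^2}{d},\qquad
d\ddot\mu+2\dot d\dot\mu+\mu\ddot d=|\xi|^2-1,\qquad \ddot s=\frac{|\xi|^2+1}{2}.
\end{gathered}
\end{equation}
Moreover
\begin{gather*}
\dot\ell=-m-\frac b2-\dot\gamma,\qquad
\ddot\ell=-\frac{\ddot\mu}{\eps}-\frac{\ddot d}{2d}+\frac{b^2}{2}-\ddot\gamma,\\
\frac{\dot Q}{q}=\dot\ell+\vartheta\dot\omega,\qquad
\frac{\ddot Q}{q}=\ddot\ell+\dot\ell^2-(1-\kappa)(\dot\ell-\dot\omega)^2
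+\vartheta(\ddot\omega+\dot\omega^2).
\end{gather*}
Substituting in $\ddot\Psi=\eps(\ddot dQ+2\dot d\dot Q+d\ddot Q)$, we obtain
\begin{align*}
\ddot\Psi={}&q(1-|\xi|^2)+\Big(q\mu+\eps Q-\frac{\eps q}{2}\Big)\ddot d\\
&-\delta\Big[\frac{b^2}{2}+2b\dot\gamma+\ddot\gamma-\dot\ell^2
+(1-\kappa)(\dot\ell-\dot\omega)^2
-\vartheta(2b\dot\omega+\ddot\omega+\dot\omega^2)\Big].
\end{align*}
Since $|\dot t|\leq2K$, \eqref{nu} bounds the term containing $\vartheta$ by $2|b|+4$. For
small $\eps$, Lemma \ref{sums} therefore gives
\begin{equation}\label{key}
A[\zeta]\geq B[\xi]-\frac{2Rq}{d}\,|(\xi-\zeta)^\perp|^2+\delta\,\mathcal E,
\end{equation}
where
\begin{equation}\label{E}
\mathcal E=\frac{b^2}{2}+2b\dot\gamma+\ddot\gamma-\dot\ell^2
+(1-\kappa)(\dot\ell-\dot\omega)^2-2|b|-9.
\end{equation}

Set $v=g'\dot s$. The choice of $h$ and $M$ gives
\begin{equation}\label{gamma}
|\dot\gamma-v|\leq2,\qquad \ddot\gamma\geq3L+51+g''\dot s^2+h''\dot t^2.
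\end{equation}
We have
$\frac{b^2}{2}+2b\dot\gamma-\dot\ell^2=\frac{b^2}{4}+b(\dot\gamma-m)-(\dot\gamma+m)^2$.
We drop the term with $1-\kappa$ in \eqref{E}, and use $(\dot\gamma+m)^2\leq2(v+m)^2+8$ and
$\frac{b^2}{8}-4|b|\geq-32$. This yields
\begin{align}
\mathcal E&\geq3L+2+g''\dot s^2+h''\dot t^2+\frac{b^2}{8}+b(v-m)-2(v+m)^2\label{E1}\\
&\geq3L+2+h''\dot t^2-2(v-m)^2-2(v+m)^2.\label{E2}
\end{align}
It remains to contradict \eqref{AB} by suitable choices of $\xi$.

\medskip\noindent\emph{Step 4: the case $r_*\leq r_0$.}
Take $\xi=\zeta$. Then $m=0$ and $v=g'z\cdot\zeta$, so \eqref{key} and \eqref{E2} give
\begin{equation}\label{mirror}
A[\zeta]\geq B[\zeta]+\delta\Big(3L+2+h''(P\cdot\zeta)^2-4(g')^2(z\cdot\zeta)^2\Big).
\end{equation}
If $r_*\leq r_0$, then $4(g')^2r^2\leq\frac{16}{25}+o(1)$ by \eqref{geom} and \eqref{g}.
Hence $A\geq B+(3L+1)\delta I$, which contradicts \eqref{AB}.

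So $r_*>r_0$ and \eqref{qstar} holds. In particular $\delta$ is comparable to $\eps d$.

\medskip\noindent\emph{Step 5: the case $G_*=0$.}
Here $f(t_*)=q_*\geq q_0$, that is $t_*\in J_0$. If $t_*\in\mathcal U$, then \eqref{h},
\eqref{P} and \eqref{mirror} give again $A\geq B+(3L+1)\delta I$, a contradiction.

Suppose that $t_*\notin\mathcal U$. Then $f'_*:=f'(t_*)\neq0$ and $\omega=\log f$ near
$t_*$. Thus $E'(\ell-\omega)=q/f(t)\to1$. It follows that $\ell-\omega\to0$ and
$\kappa\to0$.

Take $\xi=(1+\Lambda\eps d)\zeta$, with a constant $\Lambda\in\R$ to be chosen. By
\eqref{bms} and \eqref{P},
$$
m=\Lambda\,z\cdot\zeta,\qquad v=g'z\cdot\zeta+o(1),\qquad
\dot\omega=-f'_*\,z\cdot\zeta+o(1).
$$
These quantities are bounded. Using $\dot\omega^2-4|\dot\omega|\geq-4$, we get
\begin{align*}
-\dot\ell^2+(1-\kappa)(\dot\ell-\dot\omega)^2
&=-2\dot\ell\dot\omega+\dot\omega^2-\kappa(\dot\ell-\dot\omega)^2\\
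&\geq2(m+v)\dot\omega+b\dot\omega-4-o(1)(1+b^2).
\end{align*}
By \eqref{E} and \eqref{gamma},
\begin{align*}
\mathcal E&\geq3L+38+\Big(\frac{b^2}{4}-6|b|\Big)
+\Big(\frac{b^2}{8}+b(2v+\dot\omega)\Big)+2(m+v)\dot\omega-o(1)\\
&\geq3L+2-2\Big((\Lambda+g')f'_*+(2g'-f'_*)^2\Big)(z\cdot\zeta)^2-o(1).
\end{align*}
Since $f'_*\neq0$, we can fix $\Lambda$ so that $\mathcal E\geq3L+2-o(1)$. The middle term
on the right of \eqref{key} is $O(\eps^2d)=o(\delta)$. Hence
$$
F(A)\geq(1+\Lambda\eps d)^2(G-L\delta)+(3L+2)\delta-o(\delta)=G+(2L+2)\delta+o(\delta),
$$
where we used $G\to0$. This contradicts \eqref{AB}.

\medskip\noindent\emph{Step 6: the case $G_*\neq0$.}
Let $\widetilde B=(1-\eps dg')^2B$. By \eqref{AB},
$F(\widetilde B)\geq G-L\delta-2\eps dg'|G|$. For small $\eps$ we have
$|G|/q\leq1+2L/q_0$. Since also $3L\leq g'$,
\begin{equation}\label{upper}
F(A)-F(\widetilde B)\leq\Big(3+\frac{4L}{q_0}\Big)g'\delta.
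\end{equation}
We use \eqref{key} with $\xi=(1-\eps dg')\chi$, where $|\chi|\leq2$ and
$z\cdot\chi=z\cdot\zeta$. For such vectors
\begin{gather}
m=-g'z\cdot\zeta,\qquad \dot s=z\cdot\zeta+\frac\mu2\,e\cdot(\chi-\zeta)+o(1),\qquad
b=\frac{e\cdot(\chi+\zeta)}{d}+o(1),\label{bms2}\\
A[\zeta]\geq\widetilde B[\chi]-\frac Cd\,|(\chi-\zeta)^\perp|^2+\delta(\mathcal E-o(1)),
\label{key2}
\end{gather}
and $\mathcal E\geq-C$ by \eqref{E2}. The choice $\chi=\zeta$ gives, again by \eqref{E2},
\begin{equation}\label{mirror2}
A[\zeta]\geq\widetilde B[\zeta]+\delta\big(1-C(z\cdot\zeta)^2\big).
\end{equation}
In particular $F(\widetilde B)\leq F(A)+C\delta$, and so $F(\widetilde B)\to G_*$.

We may assume that each $\lambda_j(\widetilde B)$ has a limit in $[-\infty,+\infty]$. Call
$j$ a \emph{null index} if this limit is $0$. Fix an orthonormal basis of eigenvectors of
$\widetilde B$. Let $V$ be the span of the eigenvectors with null index, and $S_j$ the span
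of those with index at least $j$. We prove three claims.

\smallskip
\emph{(a) The orthogonal projection $w$ of $z$ onto $V$ tends to $0$.}
Otherwise $|w|\geq c$ along a subsequence. Take
$$
\beta=\sqrt\eps\,d\,{\rm sign}\,G_*,\qquad
\chi=(1+\beta)\zeta-\beta\,\frac{z\cdot\zeta}{|w|^2}\,w.
$$
Then $z\cdot\chi=z\cdot\zeta$. Since $\widetilde Bw\to0$, we have
$\widetilde B[\chi]=(1+\beta)^2\widetilde B[\zeta]+o(\beta)$. Both $\beta^2/d$ and $\delta$
are $o(\beta)$, so \eqref{key2} gives $A\geq(1+\beta)^2\widetilde B+o(\beta)I$. Hence
$F(A)-F(\widetilde B)\geq2|\beta G_*|+o(\beta)$, contrary to \eqref{upper}.

\smallskip
\emph{(b) If $j$ is a null index, then $\lambda_j(A)\geq\lambda_j(\widetilde B)$ for small
$\eps$.}
Let $\zeta\in S_j$ be a unit vector, and let $\zeta_+$ be its component orthogonal to $V$.
The eigenvalues of $\widetilde B$ on $S_j\cap V^\perp$ have positive limits, so
$\widetilde B[\zeta]\geq\lambda_j(\widetilde B)+c|\zeta_+|^2$. By (a),
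$|z\cdot\zeta|\leq o(1)+R|\zeta_+|$. As $\delta\to0$, \eqref{mirror2} gives
$A[\zeta]\geq\lambda_j(\widetilde B)$. The claim follows from the Courant--Fischer formula.

\smallskip
\emph{(c) If $j$ is not a null index, then
$\lambda_j(A)\geq\lambda_j(\widetilde B)+\delta g''r^2$ for small $\eps$.}
Put $\alpha=\lambda_j(\widetilde B)$, so that $|\alpha|\geq c$. Let $n=z/r$, and let
$\theta$ be a unit vector orthogonal to $n$ in the plane spanned by $n$ and $e$. By
\eqref{geom},
$$
|\theta^\perp|=n\cdot e=\frac{d}{2r}.
$$
Write $\zeta=\zeta_1n+\zeta_2\theta+\zeta'$ with $\zeta'$ orthogonal to this plane, and let
$\rho^2=\zeta_2^2+|\zeta'|^2$. For a constant $\Lambda\geq1$ define the linear map
$$
T\zeta=\zeta_1n-(1\pm\Lambda d)\,\zeta_2\,\theta+\Big(1\pm\frac d\Lambda\Big)\zeta',
$$
where $\pm$ is the sign of $\alpha$. Note that $z\cdot T\zeta=z\cdot\zeta$. When
$\Lambda d<1$, the map $T$ is invertible, $|T\zeta|\leq2$, and
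$$
\alpha\big(|T\zeta|^2-1\big)\geq|\alpha|\,d\Big(\Lambda\zeta_2^2
+\frac{|\zeta'|^2}{\Lambda}\Big),\qquad
\frac{|(T\zeta-\zeta)^\perp|^2}{d}\leq d\Big(\frac{9\zeta_2^2}{4r^2}
+\frac{|\zeta'|^2}{\Lambda^2}\Big).
$$
We can therefore fix $\Lambda$ so large that, for small $\eps$,
\begin{equation}\label{gain}
\alpha|T\zeta|^2-\frac Cd\,|(T\zeta-\zeta)^\perp|^2\geq\alpha+c\,d\rho^2,
\end{equation}
where $C$ is the constant in \eqref{key2}.

Take $\chi=T\zeta$. The change of sign of the $\theta$-component keeps $b$ bounded. Indeed,
\eqref{bms2} gives
$$
b=\frac{\zeta_1}{r}+O(\rho)+o(1),\qquad \dot s=r\zeta_1+O(\rho)+o(1),\qquad m=-g'r\zeta_1.
$$
Up to errors $O(\rho)+o(1)$ we thus have $v+m=0$, $b(v-m)=2g'\zeta_1^2\geq0$ and
$\dot s^2=r^2$. By \eqref{E1},
$$
\mathcal E\geq2+g''r^2-C\rho-o(1).
$$
If $\zeta\in T^{-1}S_j$, then $\widetilde B[T\zeta]\geq\alpha|T\zeta|^2$. So \eqref{key2}
and \eqref{gain} yield
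$$
A[\zeta]\geq\alpha+c\,d\rho^2-C\delta\rho+\delta\big(2+g''r^2-o(1)\big)
\geq\alpha+\delta g''r^2,
$$
because $c\,d\rho^2-C\delta\rho\geq-C\delta^2/d$ and $\delta/d\to0$. Since
$\dim T^{-1}S_j=N-j+1$, the claim follows.

\smallskip
Since $F(\widetilde B)\to G_*\neq0$, some index $j$ with $a_j>0$ is not null. Claims (b)
and (c) then give $F(A)-F(\widetilde B)\geq\underline a\,r^2g''\delta$. For small $\eps$ we
have $r>r_0$ and $s>s_0$, so this contradicts \eqref{g} and \eqref{upper}. The proof is
complete.
\end{proof}

\subsection{The Dirichlet problem}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{main}}]
Let $L>0$ bound $|f|$ and the Lipschitz constant of $f$ on $[0,\max u]$. We first show that
\begin{equation}\label{hopf}
c\dist(x,\partial\Omega)\leq u(x)\leq C\dist(x,\partial\Omega)\quad\text{in }\Omega.
\end{equation}
At each boundary point, $\Omega$ has an interior tangent ball $B_{\rho_1}(x^1)$ and an
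enclosing tangent ball $B_{\rho_2}(x^2)$, with radii independent of the point. The upper
bound follows by comparison with $L(\rho_2^2-|x-x^2|^2)$.

For the lower bound there are three cases. If $f(0)>0$, then
$u\geq c(\rho_1^2-|x-x^1|^2)$ in the interior ball for small $c$. Indeed, at a negative
minimum of the difference we would have $u\leq c\rho_1^2$ and $f(u)\leq2c$.

If $f(0)=0$, then $|f(u)|\leq Lu$. When $a_N>0$, the function
$\phi=e^{-\Lambda|x-x^1|^2}-e^{-\Lambda\rho_1^2}$ satisfies $F(D^2\phi)>L\phi$ in the annulus
$\rho_1/2<|x-x^1|<\rho_1$ for large $\Lambda$. Hence $u\geq c\phi$ there for small $c$.

The remaining case $f(0)=a_N=0$ does not occur. A multiple of $e^{-L|x|^2}$ would touch $u$
from above at an interior point, giving $-2Lu+f(u)\geq0$. This proves \eqref{hopf}. By
\eqref{hopf} and Theorem \ref{Lip}, $u$ is Lipschitz continuous in $\overline\Omega$.

Fix $\rho>0$. We claim that, for $\Lambda$ large, condition (i) of Theorem \ref{refl} holds
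with the origin moved to $-\Lambda e_1$ and with $\tau_0=\Lambda+\rho$. If not, there are
$\Lambda_n\to\infty$ and distinct points $y^n\in\overline\Omega$, $x^n\notin\Omega$ such that
$$
\frac{x^n+y^n}{2}\cdot e^n>\rho+\Lambda_n(1-e_1\cdot e^n),\qquad
e^n=\frac{y^n-x^n}{|y^n-x^n|}.
$$
The left-hand side is at most $|y^n|$, so $e^n\to e_1$. The line through $x^n$ and $y^n$
meets $\overline\Omega$ in a segment, possibly a single point. By strict convexity its
relative interior lies in $\Omega$, unless it is a point. So its midpoint has scalar product
larger than $\rho$ with $e^n$. Along a subsequence the endpoints converge to
$\bar x,\bar y\in\partial\Omega$, on a line parallel to $e_1$, with
$\bar x_1+\bar y_1\geq2\rho$. If $\bar x\neq\bar y$, these are the ends of a chord. If
$\bar x=\bar y$, the line is tangent to $\partial\Omega$ and meets $\overline\Omega$ only at
that point. In both cases the symmetry of $\Omega$ gives $\bar x_1+\bar y_1=0$, a
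contradiction.

We check (ii) in the translated coordinates. Let $y\in\partial\Omega$ and
$\mu(x,y)\geq\tau>\tau_0$. The function
$$
x'\mapsto\tfrac12\big(|y|^2-|x'|^2\big)-\tau_0|y-x'|
$$
is Lipschitz in $\overline\Omega$, uniformly in $y$. It is nonpositive on $\partial\Omega$
by (i), and at least $(\tau-\tau_0)|x-y|$ at $x$. Hence $\dist(x,\partial\Omega)\geq c|x-y|$,
and (ii) follows from \eqref{hopf}.

Apply Theorem \ref{refl} and return to the original coordinates. We get $u(x)>u(y)$ whenever
$y\in\overline\Omega$, $y-x$ is a positive multiple of $e_1$, and $x_1+y_1>2\rho$. Since
$\rho>0$ is arbitrary, this proves the strict monotonicity, and also
$u(-y_1,y')\geq u(y_1,y')$ for $y_1>0$. The opposite inequality follows by applying the
same argument to $u(-y_1,y')$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{LE}}]
By Theorem \ref{main}, any solution has the form $u=U(|x|)$ with $U$ decreasing. Let
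$$
W(r)=\int_r^1\rho^{1-k}\int_0^\rho s^{k-1}U^p(s)\,ds\,d\rho.
$$
Then $W(|x|)$ is of class $C^2$ and $W''+\frac{k-1}{r}W'=-U^p$. The monotonicity of $U$
gives $-kW'/r\geq U^p$, that is $W''\geq W'/r$. Hence $\Ppk(D^2W(|x|))=-u^p$. Comparing $u$
with $W(|x|)\pm\eps(1-|x|^2)$ we obtain $U=W$.

So $U$ is a positive radial solution of $\Delta U+U^p=0$ in the unit ball of $\R^k$,
vanishing on the boundary. Conversely, any such $U$ is decreasing, and the same computation
shows that $U(|x|)$ solves \eqref{LEball}. It is classical that such a function $U$ exists
if and only if $(k-2)p<k+2$, and that it is unique; see \cite{GNN,QS}.
\end{proof}

\section{Entire solutions}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{entire}}]
\noindent\textbf{(1)} Fix $\tau_0>0$. By assumption there is $R_0\geq\tau_0$ such that
$$
Du(x)=-q(x)\big(x-\pi(x)\big),\qquad|\pi(x)|\leq\frac{\tau_0}{10}\qquad
\text{for }|x|\geq R_0.
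$$
Here $\pi(x)$ is the point of the normal line nearest to the origin, and $q$ is continuous
and does not vanish. Since $u$ is positive and tends to $0$, we have $q>0$.

Take any $R>R_0$ so large that $\max_{\partial B_R}u<\min_{\overline B_{R_0}}u$. By Theorem
\ref{Lip}, $u$ is Lipschitz in $\overline B_R$. Condition (i) of Theorem \ref{refl} is clear
for $\Omega=B_R$.

To check (ii), let $|y|=R$ and $\mu(x,y)\geq\tau_0$. The case $|x|\leq R_0$ follows from the
choice of $R$. If $|x|>R_0$, join $x$ to $y$ by a plane curve $\Gamma:[0,1]\to\Rn$ whose
modulus and polar angle are affine. The angle $\phi$ between $x$ and $y$ is at most
$4|x-y|/R$, and $\tau_0|x-y|\leq R(R-|x|)$. Therefore
$$
|\Gamma'|\leq R-|x|+|\Gamma|\phi\leq\frac{5}{\tau_0}|\Gamma|(R-|x|)
=\frac5{\tau_0}\,\Gamma\cdot\Gamma'.
$$
It follows that $Du(\Gamma)\cdot\Gamma'\leq-\frac12q(\Gamma)\,\Gamma\cdot\Gamma'$.
Integrating,
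$$
u(x)-u(y)\geq c\,(|y|^2-|x|^2)\geq2c\tau_0|x-y|,
$$
which is (ii).

Apply Theorem \ref{refl}, and let $R\to\infty$ and then $\tau_0\to0$. We obtain $u(x)>u(y)$
whenever $|x|<|y|$. By continuity $u$ is radial.

\smallskip\noindent\textbf{(2)} We may assume $\theta\leq1$. We deform the radial solution
found in \cite{BGL} by setting
$$
u=\left[\frac{k}{(p-1)(1+S)}\right]^{\frac1{p-1}},\qquad
S(x)=\frac12\Big(|x|^2-\theta\sqrt{1+x_N^2}\Big).
$$
Then $Du=-\frac{u^p}{k}DS$ and
$$
D^2u+\frac{u^p}{k}I=\frac{\theta u^p}{2k(1+x_N^2)^{3/2}}\,e_N\otimes e_N
+\frac{p\,u^{2p-1}}{k^2}\,DS\otimes DS.
$$
The right-hand side is nonnegative and has rank at most two. As $k\leq N-2$, we get
$\Pmk(D^2u)=-u^p$. The normal line through $x$ contains the point $x-DS(x)\in B_\theta$. The
only maximum point of $u$ is the origin, and $D^2u(0)$ is not a multiple of the identity. So
$u$ is not radial about any point.
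\end{proof}

\section{Solutions in the half space}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{half}}]
After a translation we work in $\{x_N>-1\}$. Since $p\geq\frac{k+2}{k-2}$, the equation
$\Delta U+U^p=0$ has a positive radial solution $U(r)$ in $\R^k$, with $U'<0$ for $r>0$ and
$U\to0$ at infinity \cite{QS}. Put $q=-U'/r$ and $G=U''+q=kq-U^p$. As in the proof of Theorem
\ref{LE}, $0\leq G\leq kq$. Thus $U(|x|)$ solves $\Ppk(D^2u)+u^p=0$ in $\Rn$, as observed in
\cite{BGL}. We keep this function in $\{x_N\geq0\}$ and replace it by a smaller solution in
the slab $\Sigma=\{-1<x_N<0\}$.

\smallskip
\emph{A supersolution.} Let $n=3k+1$ and $\psi(t)=-\frac1{4k}\log(1-t^n)$ for $0\leq t<1$.
Then $\psi''=3k\psi'/t+4k(\psi')^2$, and $\psi'\leq t$ for $t\leq\frac12$. Considering
$t\leq\frac12$ and $t\geq\frac12$ separately, we find
\begin{equation}\label{psi}
(t+\psi')^2\leq t^2+3t\psi'+4t^2(\psi')^2=t^2\Big(1+\frac{\psi''}{k}\Big).
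\end{equation}
In $\Sigma$ define $S=\frac12|x|^2+\psi(-x_N)$ and $\overline u=U(\sqrt{2S})$. With $q$ and
$G$ evaluated at $\sqrt{2S}$, the inequality $G\leq kq$ gives
$$
D^2\overline u=-qD^2S+\frac{G}{2S}\,DS\otimes DS\leq-qI+GZ,\qquad
Z=\frac{DS\otimes DS}{2S}-\frac{\psi''}{k}\,e_N\otimes e_N.
$$
By \eqref{psi} and the Cauchy--Schwarz inequality,
$(DS\cdot\xi)^2\leq|x|^2\big(|\xi|^2+\frac{\psi''}{k}\xi_N^2\big)$. Since $|x|^2\leq2S$, we
get $Z\leq I$. Moreover $Z$ has at most one positive eigenvalue. Hence
$$
\Ppk(D^2\overline u)\leq-kq+G=-\overline u^{\,p}\quad\text{in }\Sigma.
$$
Note that $\overline u\leq U(|x|)$, with equality on $\{x_N=0\}$. Also $\overline u\to0$
uniformly as $x_N\to-1$ or $|x|\to\infty$.

\smallskip
\emph{A solution in the slab.} Let $v_0$ be the bounded harmonic function in $\Sigma$ with the
same boundary values as $\overline u$. Since $\Ppk(X)\geq\frac kN{\rm tr}X$, the function
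$\overline u$ is superharmonic and $\Ppk(D^2v_0)\geq0$. In particular $0<v_0\leq\overline u$.

For continuous $g$, the equation $\Ppk(D^2v)=-g$ satisfies the comparison principle in
$\Sigma$ among functions that tend to $0$ at infinity. Indeed, on bounded subdomains a
subsolution is made strict by adding $\eps|x|^2$. Perron's method \cite[Section 4]{CIL}
therefore gives continuous functions $v_0\leq v_1\leq\dots\leq\overline u$ with
$$
\Ppk(D^2v_{j+1})=-v_j^p\quad\text{in }\Sigma.
$$
By Theorem \ref{Lip} they converge locally uniformly to a solution $v$ of
$\Ppk(D^2v)+v^p=0$. Since $v_0\leq v\leq\overline u$, it is positive and takes the boundary
values of $\overline u$ continuously.

\smallskip
\emph{Gluing.} Let $u=v$ in $\overline\Sigma$ and $u=U(|x|)$ in $\{x_N\geq0\}$. It remains to
check the equation at a point $\bar x$ with $\bar x_N=0$.

We have $u\leq U(|x|)$ everywhere, with equality at $\bar x$. So a test function touching $u$
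from below at $\bar x$ also touches $U(|x|)$ from below, and $u$ is a supersolution.

Let $\varphi$ touch $u$ from above at $\bar x$. Since $k<N$, there is a $k$-dimensional linear
subspace $H\subset\{x_N=0\}$ containing $\bar x$. On $H$ we have $u=U(|x|)$. As $\Ppk(X)$ is
the largest trace of $X$ over $k$-dimensional subspaces,
$$
\Ppk(D^2\varphi(\bar x))\geq\Delta_H\varphi(\bar x)\geq\Delta_HU(|\bar x|)=-u^p(\bar x),
$$
where $\Delta_H$ is the Laplacian of $H$. So $u$ is also a subsolution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding
method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{BG} I. Birindelli, G. Galise, \emph{Allen--Cahn equation for the truncated Laplacian:
unusual phenomena}, arXiv:2002.04565.

\bibitem{BGI} I. Birindelli, G. Galise, H. Ishii, \emph{A family of degenerate elliptic
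operators: maximum principle and its consequences}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 35 (2018), 417--441.

\bibitem{BGI2} I. Birindelli, G. Galise, H. Ishii, \emph{Positivity sets of supersolutions of
degenerate elliptic equations and the strong maximum principle}, arXiv:1911.08204.

\bibitem{BGL} I. Birindelli, G. Galise, F. Leoni, \emph{Liouville theorems for a family of very
degenerate elliptic nonlinear operators}, Nonlinear Anal. 161 (2017), 198--211.

\bibitem{CLN} L. Caffarelli, Y.Y. Li, L. Nirenberg, \emph{Some remarks on singular solutions of
nonlinear elliptic equations III: viscosity solutions including parabolic operators}, Comm.
Pure Appl. Math. 66 (2013), 109--143.

\bibitem{CF} E. Caneti, F. Ferrari, \emph{Interior Lipschitz estimates for a class of
degenerate elliptic equations}, arXiv:2612.08925.

\bibitem{CLZ} Z. Chen, C.-S. Lin, W. Zou, \emph{Monotonicity and nonexistence results to
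cooperative systems in the half space}, J. Funct. Anal. 266 (2014), 1088--1105.

\bibitem{CIL} M.G. Crandall, H. Ishii, P.-L. Lions, \emph{User's guide to viscosity solutions
of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{DS} F. Da Lio, B. Sirakov, \emph{Symmetry results for viscosity solutions of fully
nonlinear uniformly elliptic equations}, J. Eur. Math. Soc. 9 (2007), 317--330.

\bibitem{FV} F. Ferrari, A. Vitolo, \emph{Regularity properties for a class of non-uniformly
elliptic Isaacs operators}, Adv. Nonlinear Stud. 20 (2020), 213--241.

\bibitem{G} G. Galise, \emph{On positive solutions of fully nonlinear degenerate Lane--Emden
type equations}, arXiv:1801.06659.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the
maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{HL} F.R. Harvey, H.B. Lawson, \emph{Dirichlet duality and the nonlinear Dirichlet
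problem}, Comm. Pure Appl. Math. 62 (2009), 396--443.

\bibitem{IL} H. Ishii, P.-L. Lions, \emph{Viscosity solutions of fully nonlinear second-order
elliptic partial differential equations}, J. Differential Equations 83 (1990), 26--78.

\bibitem{LR} T. Lindvall, L.C.G. Rogers, \emph{Coupling of multidimensional diffusions by
reflection}, Ann. Probab. 14 (1986), 860--872.

\bibitem{QS} P. Quittner, Ph. Souplet, \emph{Superlinear parabolic problems. Blow-up, global
existence and steady states}, 2nd ed., Birkh\"auser, 2019.

\end{thebibliography}

\end{document}
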